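\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[british]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Nus}{\mathrm{Nu}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\lay}[1]{[\![#1]\!]}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

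\title{Steady heat transport in porous layers: almost linear, but never linear}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study steady two-dimensional convection in a porous layer heated from below. The Nusselt number $\Nus$ is known to grow at most linearly in the Rayleigh number $\Ra$, and turbulent simulations show this growth. We prove that steady states never attain it: they satisfy $\Nus\lesssim\Ra/\log^2\Ra$ at every aspect ratio, in the homogeneous medium and in all media of bounded permeability contrast. In the other direction, a branching construction yields exact steady states with $\Nus\geq\Ra^{1-31\alpha}$ in media whose permeability is constant up to a relative variation $\Ra^{-\alpha}$. The optimal steady exponent is therefore $1$ as soon as any heterogeneity is admitted.

Simple cells do much worse. For steady states of the homogeneous medium with a bounded number of plumes per period we prove $\Nus\lesssim\Ra^{1/3}$ at fixed aspect ratio and $\Nus\lesssim\Ra^{2/3}$ uniformly in the aspect ratio. These are the exponents predicted by formal asymptotics.

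\bigskip\noindent\textbf{Keywords:} porous medium convection, Darcy's law, Nusselt number, steady states, scaling laws, branching

\bigskip\noindent\emph{2020 MSC:} 76S05, 76R10, 35Q35
\end{abstract}

\section{Introduction}
A fluid-saturated porous layer that is heated from below starts to convect once the temperature difference is large enough. The forcing is measured by the Rayleigh number $\Ra$, and the response by the Nusselt number $\Nus$, the heat flux in units of the flux due to conduction alone. The basic question is how $\Nus$ grows as $\Ra\to\infty$. It has two sides. One looks for upper bounds that assume nothing about the flow pattern, and for solutions that come close to these bounds.

The bound $\Nus\lesssim\Ra$ goes back to Busse and Joseph \cite{BJ72} and to Doering and Constantin \cite{DC98}. Its prefactor was improved in \cite{Ot04}, and it has recently been obtained for a stochastic model \cite{FLN26}. Simulations of the chaotic, time-dependent flow show linear growth as well \cite{HNL12}, so no better scaling is expected for general solutions.

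For steady solutions the picture is less clear. Formal asymptotics for a single convection cell give $\Nus\sim\Ra^{1/3}$ at fixed aspect ratio \cite{Fo97} and $\Nus\sim\Ra^{2/3}$ at the best aspect ratio \cite{Co11}. The computations of Wen, Corson and Chini \cite{WCC15} give $\Nus\sim\Ra^{0.6}$. On this evidence steady convection is believed to fall short of the linear law; see the discussions in \cite{HCD14,DT19}. However, the evidence concerns particular solution branches and says nothing about steady states with many length scales. To our knowledge no bound $\Nus=o(\Ra)$ has been proved, not even for single cells.

The setting of this article is a two-dimensional, horizontally periodic layer whose permeability $K$ satisfies $\kappa\leq K\leq1$. The classical problem is the case $\kappa=1$. We pursue the following aims.
\begin{itemize}
\item We decide whether steady states can follow the linear law. They cannot: each of them satisfies $\Nus\lesssim\Ra/\log^2(\kappa\Ra)$. The proof tests the equations with functions of the stream function, a device familiar from the theory of enhanced diffusion \cite{FP94}. The logarithm arises because the dissipation has to be shared among many dyadic layers. Brancolini and Wirth \cite{BW15} obtain a logarithm for transport networks by a comparable selection among dyadic layers.

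\item We show that the logarithm cannot be replaced by a power of $\Ra$ for any $\kappa<1$. The construction consists of layers in which the period doubles, as in the work of Kohn and M\"uller \cite{KM94} and in the multi-wavenumber test fields of \cite{BJ72}. Branching flows for heat transport were designed by Tobasco and Doering \cite{TD17,DT19} and by Kumar \cite{Ku24}, who also conjectured a logarithmic loss for planar flows under an enstrophy constraint. In those works the velocity is prescribed. Here it has to be generated by buoyancy, and Darcy's law has to hold pointwise.

\item We explain why simple cells stay far below the exponent $1$. In the homogeneous medium, a bound on the number of horizontal sign changes of the vertical velocity gives the exponents $\frac13$ and $\frac23$ as upper bounds. A bound on the number of sign changes of the stream function still gives an exponent less than $1$.
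\end{itemize}

Section~\ref{sec:model} recalls the model and states the results, Theorems~\ref{thm:upper}, \ref{thm:lower} and \ref{thm:cells}. The construction is carried out in Section~\ref{sec:lower}, and the upper bounds are proved in Section~\ref{sec:upper}. These two sections can be read independently. Section~\ref{sec:discussion} comments on other geometries and on what remains open.

\subsection{Preliminaries: notation and conventions}
\begin{itemize}
\item \textbf{Domain.} The layer is $\Omega=(\R/\ell\Z)\times(0,H)$, with coordinates $(x,z)$. The \emph{walls} are $\{z=0\}$ and $\{z=H\}$.
\item \textbf{Averages.} $\av f$ is the horizontal average of $f$, and $\lay f=\int_0^H\av f\,\de z$.
\item \textbf{Stream function.} A divergence-free field $\bu=(u,w)\in L^2(\Omega)^2$ tangent to the walls is written as $\bu=\nabla^\perp\psi=(-\psi_z,\psi_x)$. Here $\psi\in H^1(\Omega)$ vanishes on the lower wall and is constant on the upper one.
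\item \textbf{Sign changes.} A function on a circle \emph{changes sign at most $n$ times} ($n\geq1$) if the circle can be cut into at most $n$ arcs on each of which the function is nonnegative or nonpositive.
\item \textbf{Constants.} $X\lesssim Y$ means $X\leq CY$. The constant is universal, except in Sections~\ref{sec:layer} and \ref{sec:assembly}, where its dependence is specified.
\end{itemize}

\section{Porous medium convection and its scaling}\label{sec:model}

\subsection{Steady states}
\begin{definition}[Steady state]
Let $\ell,H,\vartheta>0$, and let $K$ be a bounded, measurable, uniformly positive definite field of symmetric matrices on $\Omega$. A \emph{steady state} consists of a temperature $T\in H^1(\Omega)\cap L^\infty(\Omega)$, a pressure $p\in H^1(\Omega)$ and a velocity $\bu=(u,w)$ such that, in the weak sense,
\begin{equation}\label{eq:system}
\bu=K(Te_z-\nabla p),\qquad\operatorname{div}\bu=0,\qquad\bu\cdot\nabla T=\Delta T,
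\end{equation}
with $w=0$ on both walls, $T=\vartheta$ at $z=0$ and $T=0$ at $z=H$. Its \emph{heat flux} is $F=\av{wT-T_z}$, which does not depend on $z$. We set
\[
\Ra=\vartheta H,\qquad\Gamma=\ell/H,\qquad\Nus=FH/\vartheta.
\]
\end{definition}

In all theorems the permeability is normalised by $K\leq1$. The rescaling $(T,\bu,p,K)\mapsto(\lambda T,\lambda\bu,p,K)(\lambda\,\cdot)$ preserves \eqref{eq:system} and the numbers $\Ra$, $\Gamma$, $\Nus$. We may thus take $\vartheta=1$ whenever convenient, and then $H=\Ra$ and $F=\Nus/\Ra$.

\begin{lemma}[Balance laws]\label{lem:basic}
Every steady state satisfies
\begin{equation}\label{eq:flux}
\lay{(\nabla T-T\bu)\cdot\nabla\zeta}=F\,(\zeta|_{z=0}-\zeta|_{z=H})
\end{equation}
for all $\zeta\in H^1(\Omega)$ that are constant on each wall. Moreover,
\begin{equation}\label{eq:balance}
0\leq T\leq\vartheta,\qquad\lay{|\nabla T|^2}=F\vartheta,\qquad\lay{\bu\cdot K^{-1}\bu}=\lay{wT}=\vartheta(\Nus-1).
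\end{equation}
If $K\leq1$, then $1\leq\Nus\leq1+\Ra/4$, and $\Nus\geq2$ implies $\Gamma\geq\Ra^{-1/2}$.
\end{lemma}
\begin{proof}
The left-hand side of \eqref{eq:flux} vanishes for $\zeta\in H^1_0(\Omega)$, so it suffices to check the identity for $\zeta=\zeta(z)$, where it is the definition of $F$. For Lipschitz $g$ we have $\lay{T\bu\cdot\nabla g(T)}=0$. The choices $\zeta=(T-\vartheta)_+$, $\min\{T,0\}$ and $T$ thus give the first two claims in \eqref{eq:balance}. The third follows from $\lay{\bu\cdot\nabla p}=0$.

Now let $K\leq1$ and $\vartheta=1$. Since $\lay{w^2}\leq\Nus-1=\lay{w(T-\av T)}$, the Cauchy--Schwarz and Poincar\'e inequalities give
\[
\Nus-1\leq\lay{(T-\av T)^2}\leq\min\Big\{\frac H4,\frac{\ell^2F}{4\pi^2}\Big\}.
\]
As $\ell^2F=\Gamma^2\Ra\,\Nus$, the remaining claims follow.
\end{proof}

\subsection{The scaling of the steady heat transport}
The first theorem excludes the linear law.

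\begin{theorem}[Upper bound for all steady states]\label{thm:upper}
There is a universal constant $C$ such that every steady state with $\kappa\leq K\leq1$ and $\kappa\Ra\geq32$ satisfies
\[
\Nus\leq C\frac{\Ra}{\log^2(\kappa\Ra)}.
\]
\end{theorem}

The proof is in Section~\ref{sec:log}. The second theorem shows that media which are homogeneous in the limit already come close to the linear law.

\begin{theorem}[Almost linear steady states]\label{thm:lower}
Let $0<\alpha<\frac1{31}$. For every sufficiently large $\Ra$ there are an aspect ratio $\Gamma$, a diagonal permeability with $1-\Ra^{-\alpha}\leq K\leq1$, and a steady state with Rayleigh number $\Ra$ such that
\[
\Nus\geq\Ra^{1-31\alpha}.
\]
\end{theorem}

The proof occupies Section~\ref{sec:lower}. Let $\Nus^*(\Ra,\kappa)$ be the supremum of $\Nus$ over all aspect ratios, all permeabilities $\kappa\leq K\leq1$ and all steady states. The two theorems combine as follows.

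\begin{corollary}[Optimal steady exponent]
As $\Ra\to\infty$,
\[
\frac{\Nus^*(\Ra,\kappa)}{\Ra}\to0\quad\text{for }0<\kappa\leq1,
\qquad
\frac{\log\Nus^*(\Ra,\kappa)}{\log\Ra}\to1\quad\text{for }0<\kappa<1.
\]
\end{corollary}

The last result concerns cellular flows in the homogeneous medium.

\begin{theorem}[Upper bounds for cells]\label{thm:cells}
Consider a steady state with $K=\Id$ and $\Ra\geq2$.
\begin{itemize}
\item[(a)] If $w(\cdot,z)$ changes sign at most $n$ times for every $z$, then
\[
\Nus\lesssim1+(n/\Gamma)^{2/3}\Ra^{1/3}\qquad\text{and}\qquad\Nus\lesssim(n\Ra)^{2/3}.
\]
\item[(b)] If $\psi(\cdot,z)$ changes sign at most $n$ times for every $z$, then
\[
\Nus\lesssim(n\log\Ra)^{2/5}\Ra^{4/5}.
\]
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:cells}. With $n=2$, part (a) covers flows with one rising and one sinking column per period. Part (b) covers pairs of counter-rotating rolls, each of which may contain any number of co-rotating eddies.

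\section{Lower bound by a branching construction}\label{sec:lower}
The building blocks are the heat-exchanger solutions of \cite{HNL12}. For $0<k\leq1$ the \emph{columnar state}
\begin{equation}\label{eq:column}
u=0,\qquad w=\sqrt{2-2k^2}\,\cos kx,\qquad T=\text{const}-k^2z+w,\qquad p_z=\av T
\end{equation}
solves \eqref{eq:system} with $K=\Id$ and has heat flux $1$. Wide columns carry this flux with a small temperature gradient, while the amplitude vanishes, as it must at a wall, only for $k=1$. We shall pass from $k=2^{-j}$ to $k=2^{-j-1}$ within an \emph{elementary layer} of height $4^j/\eps$, where $\eps$ is small. Each layer uses up a temperature difference of order $1/\eps$. With $N$ layers one expects $\vartheta\sim N/\eps$ and $\Nus=\Ra/\vartheta^2\sim\eps^2\Ra/N^2$.

The difficulty is that $K\approx\Id$ forces $w$ and $T-p_z$ to have almost the same zeros, and these zeros have to merge in pairs as the columns coarsen. We first show that an error of very high order can be tolerated (Section~\ref{sec:exact}). We then build the elementary layer to this accuracy (Section~\ref{sec:layer}) and stack the layers (Section~\ref{sec:assembly}).

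\subsection{From approximate to exact steady states}\label{sec:exact}
\begin{lemma}[Correction of an approximate state]\label{lem:exact}
There is a universal exponent $q$ with the following property. Let $Q\geq2$, $1\leq\ell,H\leq Q$, $0<\eta\leq\frac18$ and $\tau>0$. Let $T_0,p_0$ and $\bu_0=(-\partial_xp_0,w_0)$ be smooth and satisfy the boundary conditions, $\operatorname{div}\bu_0=0$ and $|\nabla T_0|\leq Q$. Assume
\begin{gather}
|\bu_0\cdot\nabla T_0-\Delta T_0|\leq\tau,\qquad|T_0-\partial_zp_0-w_0|\leq\eta|w_0|+\tau,\label{eq:approx}\\
|\{\eta|w_0|\leq Q^q\tau\}|\leq Q^{-q}.\label{eq:small}
\end{gather}
Then there is a steady state with the same $\ell,H,\vartheta$, with $K=\diag(1,1/\sigma)$ for some function $\sigma$ satisfying $|\sigma-1|\leq2\eta$, and with $\|\bu-\bu_0\|_{L^2}\leq Q^q\tau$.
\end{lemma}
\begin{proof}
We use a standard linear estimate. If $\mathbf b\in L^2$ is divergence-free and $g\in L^2$, then $\mathbf b\cdot\nabla\theta-\Delta\theta=g$ has a unique solution $\theta\in H^1_0\cap L^\infty$, and
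\begin{equation}\label{eq:linear}
\|\theta\|_{L^\infty}+\|\nabla\theta\|_{L^2}\leq Q^{q_0}\|g\|_{L^2}
\end{equation}
for a universal $q_0$. Indeed, the drift disappears on testing with $\theta$ or $(\pm\theta-t)_+$, $t\geq0$. This gives uniqueness, and Stampacchia's truncation argument \cite{St65} gives \eqref{eq:linear}, because the Poincar\'e and Sobolev constants of $\Omega$ are bounded by powers of $Q$. Existence follows by smoothing $\mathbf b$.

Set $q=2q_0+8$, $\delta=Q^{q_0+2}\tau$ and $s_0=T_0-\partial_zp_0-w_0$. The set
\[
X=\{\theta\in H^1_0:\|\theta\|_{L^\infty}+\|\nabla\theta\|_{L^2}\leq\delta\}
\]
is convex and compact in $L^2$. Let $\mathbb P$ be the $L^2$-orthogonal projection onto divergence-free fields tangent to the walls. For $\theta\in X$ define $\bv=(v_1,v_2)$ by
\[
\bv=\mathbb P(fe_z),\qquad f=\sgn(\theta+s_0)\,\big(|\theta+s_0|-2\eta|w_0+v_2|\big)_+.
\]
The right-hand side is $2\eta$-Lipschitz in $\bv$ and $1$-Lipschitz in $\theta$, with respect to $L^2$. Hence $\bv$ exists, is unique, and depends continuously on $\theta$. By \eqref{eq:approx},
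\[
|f|\leq(2\delta-\eta|w_0|)_++2\eta|v_2|,
\]
so that \eqref{eq:small} yields $\|\bv\|_{L^2}\leq4\delta Q^{-q/2}$. Let $\tilde\theta\in H_0^1\cap L^\infty$ solve
\[
(\bu_0+\bv)\cdot\nabla\tilde\theta-\Delta\tilde\theta=\Delta T_0-\bu_0\cdot\nabla T_0-\bv\cdot\nabla T_0.
\]
Since $Q^{q_0}(Q\tau+4\delta Q^{1-q/2})\leq\delta$, estimate \eqref{eq:linear} shows $\tilde\theta\in X$. By compactness and uniqueness the map $\theta\mapsto\tilde\theta$ is continuous in $L^2$, so Schauder's theorem provides a fixed point $\theta$.

Write $\bv=fe_z-\nabla p_1$ and put $T=T_0+\theta$, $p=p_0+p_1$, $\bu=\bu_0+\bv$. Then $\bu\cdot\nabla T=\Delta T$, $u=-p_x$ and
\[
|T-p_z-w|=|\theta+s_0-f|\leq2\eta|w|.
\]
Thus $T-p_z=\sigma w$ for a measurable $\sigma$ with $|\sigma-1|\leq2\eta$.
\end{proof}

\subsection{Elementary layers}\label{sec:layer}
Fix $0<\beta<\frac1{30}$ and an integer $M\geq16+1/\beta$. For large $\Ra$ let $\Lambda$ be the least even integer with $\Lambda\geq\Ra^\beta$, and set
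\begin{equation}\label{eq:parameters}
\eps=\Lambda^{-14},\qquad N=\lfloor\log_4(\Ra\,\Lambda^{-30})\rfloor.
\end{equation}
We describe the layer with index $j\in\{0,\dots,N-1\}$ and abbreviate $\mu=2^{-j}$. Its variables are $\xi\in\R/2\pi\Lambda^2\Z$ and $s\in[0,1]$, later to be identified with $\mu x$ and $\eps\mu^2(z-z_j)$, where $z_j$ is the height at which the layer starts. Until the end of Section~\ref{sec:lower}, constants may depend on $\beta$, on the number of derivatives taken and on the order $m$ of the approximation. They never depend on $\Ra$ or $j$.

\subsubsection{The profile}
We first confine the columns to a wave packet, then halve their wavenumber, and finally let them fill the period again. To this end fix smooth nonincreasing functions $k,G_*$ on $[0,1]$ with $k=\frac12$ on $[\frac35,1]$ and $G_*=\frac14$ near $1$, and a smooth function $\gamma:[0,1]\to[0,1]$, as follows.
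\begin{itemize}
\item For all $j\geq1$: $k=1$ on $[0,\frac25]$; $G_*=1$ near $0$ and $G_*'<0$ on $[\frac15,\frac45]$; $\gamma=1$ on $[\frac13,\frac23]$ and $\spt\gamma\subset[\frac15,\frac45]$.
\item For $j=0$: $k^2=G_*=1-s^2$ near $0$; $G_*'<0$ on $(0,\frac45]$; $\gamma=1$ on $[0,\frac23]$ and $\spt\gamma\subset[0,\frac45]$.
\end{itemize}
The mean temperature gradient, the amplitude, and the source term caused by the curvature of the mean temperature will be
\[
G=(1-\Lambda^{-2})k^2+\Lambda^{-2}G_*,\qquad A=\sqrt{1-\mu^2G},\qquad c=\eps\mu^2G'/A\leq0.
\]
For $j\geq1$ we have $A\geq\sqrt3/2$. For $j=0$ we have $A=s$ near $0$, and $A\gtrsim1$ elsewhere. In that case we extend $A$ as an odd function to $[-1,1]$, and all other data and unknowns are smooth even functions of $s$.

Fix a smooth $\chi:[-\pi,\pi]\to[0,1]$ that vanishes on $[-1,1]$ and equals $1$ near $\pm\pi$.

\begin{definition}[Envelope, profile and weight]
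For $|\xi|\leq\pi\Lambda^2$ let
\[
b=b_0(s)\big(1-\gamma(s)\chi(\xi/\Lambda^2)\big)^M,\qquad h=b\cos(k(s)\xi)+c/G,\qquad\rho=b-c,
\]
where $b_0>0$ is determined by $\av{b^2}=2$.
\end{definition}

These functions are smooth and periodic. Indeed, locally in $s$ either $k$ is constant, equal to $1$ or $\frac12$, or $b$ vanishes near $\xi=\pm\pi\Lambda^2$. Outside the packet the profile is the small nonzero number $c/G$. Its zeros can therefore merge at the edge of the packet in a nondegenerate way, which Lemma~\ref{lem:profile}(d) makes precise.

\begin{definition}[Orders of magnitude]
$B^m$ denotes the class of families of smooth periodic functions $f$, indexed by $\Ra$ and $j$, such that
\[
|\partial_\xi^i\partial_s^lf|\lesssim\Lambda^{2l-m}\qquad\text{for all }i,l\geq0.
\]
We put $S^m=\rho B^m$. The operator $\partial^{-1}$ maps $f$ to the $\xi$-antiderivative of $f-\av f$ with mean zero, and $\mathcal Df=A^{-1}(Af)_{ss}$.
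\end{definition}

Clearly $B^mB^{m'}\subset B^{m+m'}$, and $A,G,\cos k\xi,\sin k\xi$ obey the bounds of $B^0$. The operations $\partial_\xi$ and $\av\cdot$ preserve $B^m$, while $\partial_s$ and $\partial^{-1}$ map it into $B^{m-2}$. Finally $\mathcal D$ maps $B^m$ into $B^{m-6}$. For $j=0$ this holds because $(Af)_{ss}$ is odd, so that division by $A$ costs one further derivative.

\begin{lemma}[Properties of the profile]\label{lem:profile}
For large $\Ra$ the following hold.
\begin{itemize}
\item[(a)] $\rho\gtrsim\eps\mu^2\Lambda^{-2}\geq\Lambda^{-M}$. Moreover $\partial_\xi S^m\subset S^m\subset B^m$ and $\eps\mu^2B^m\subset S^{m-2}$.
\item[(b)] $b,c,h\in S^0$, $c\in B^{14}$ and $h_{\xi\xi}+Gh-c\in S^1$.
\item[(c)] $\av h\in B^1$ and $\av{h^2}-1\in B^1$.
\item[(d)] $|h|+|h_\xi|+|h_{\xi\xi}|\gtrsim\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
On $\spt\gamma$ we have $|c|\geq\eps\mu^2\Lambda^{-2}|G_*'/A|\gtrsim\eps\mu^2\Lambda^{-2}$, and elsewhere $b=\sqrt2$. Since $\mu^2\geq1/\Ra$, this gives the lower bound on $\rho$. Each derivative of $c$ is $\lesssim\eps\mu^2\lesssim\Lambda^2\rho$, and $|c|\leq\rho$. With $y=1-\gamma\chi\in[0,1]$ we obtain, by distinguishing $y\geq1/\Lambda$ from $y<1/\Lambda$,
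\[
|\partial_\xi^i\partial_s^lb|\lesssim\Lambda^{-2i}y^{(M-i-l)_+}\leq\Lambda^{l-i}(y^M+\Lambda^{-M})\lesssim\Lambda^{l-i}\rho.
\]
Hence $|\partial_\xi^i\partial_s^l\rho|\lesssim\Lambda^{2l}\rho$. By Leibniz' rule, $S^m$ consists exactly of those $f$ with $|\partial_\xi^i\partial_s^lf|\lesssim\Lambda^{2l-m}\rho$. This proves (a) and shows $b,c,h\in S^0$ and $b_\xi\in S^1$. Then (b) follows from
\[
h_{\xi\xi}+Gh-c=\big((G-k^2)b+b_{\xi\xi}\big)\cos k\xi-2kb_\xi\sin k\xi.
\]
For (c), integrate by parts in $\av{b\cos k\xi}$ and $\av{b^2\cos2k\xi}$ and use $b_\xi\in B^1$ and $\av{b^2}=2$. Finally, $h_\xi$ and $h_{\xi\xi}$ equal $-kb\sin k\xi$ and $-k^2b\cos k\xi$ up to $O(\rho/\Lambda)$. Thus $b\lesssim|h_\xi|+|h_{\xi\xi}|+\rho/\Lambda$, which together with $|c|\leq|h|+b$ gives (d).
\end{proof}

\subsubsection{Corrections that keep the zeros in place}
We look for $w$ and $T-p_z$ in the form $AW$ and $AY$, where both $W$ and $Y$ are multiples of $h$. To leading order the heat equation will read $Y_{\xi\xi}+GW=c$. The next lemma inverts this operator among the multiples of $h$, also at the double zeros of $h$.

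\begin{lemma}[Local right inverse]\label{lem:inverse}
There is a linear differential operator $\mathcal R:r\mapsto(W,Y)$ in the variable $\xi$, with coefficients in $B^0$, such that $Y_{\xi\xi}+GW=r$, and such that $W,Y\in hB^m$ whenever $r\in S^m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:profile}, the vector $(h,h_\xi,h_{\xi\xi})/\rho$ has entries in $B^0$ and stays in a fixed compact subset of $\R^3\setminus\{0\}$. Composing it with a fixed partition of unity gives $\chi_0,\chi_1,\chi_2\in B^0$ with sum $1$ and with $|\partial_\xi^ih|\gtrsim\rho$ on $\spt\chi_i$. Define
\[
a_1=\frac{\chi_2r}{h_{\xi\xi}},\qquad a_2=\frac{2\,\partial_\xi a_1}{3h_{\xi\xi}},\qquad a_3=\partial_\xi a_2+\frac{\chi_1r}{2h_\xi^2},
\]
\[
Y=h\,(a_1-a_2h_\xi+a_3h),\qquad W=(r-Y_{\xi\xi})/G.
\]
Each term in the coefficients of this operator contains as many factors from $\rho B^0$ as from $\rho^{-1}B^0$, so the coefficients lie in $B^0$.

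Let $r\in S^m$. Then $a_1\in B^m$ and $a_2,a_3\in\rho^{-1}B^m$, whence $Y\in hB^m$. Modulo $hB^m$ we have
\[
Y_{\xi\xi}\equiv a_1h_{\xi\xi}+(2\,\partial_\xi a_1-3a_2h_{\xi\xi})h_\xi+2(a_3-\partial_\xi a_2)h_\xi^2=(\chi_2+\chi_1)r\equiv r,
\]
because $\chi_0r\in hB^m$. Therefore $W\in hB^m$.
\end{proof}

To a pair $(W,Y)$ we associate the temperature profile $\Theta$, the remaining terms $f$ of the heat equation, and two residuals $r$ and $t$:
\begin{equation}\label{eq:residuals}
\begin{aligned}
\Theta&=Y-\av Y+\eps^2\mu^2\mathcal D\partial^{-2}W,\\
f&=c-\eps^2\mu^2\mathcal D\Theta+\eps W(A\Theta)_s-\eps(A\partial^{-1}W)_s\Theta_\xi,\\
r&=\Theta_{\xi\xi}+GW-f+\tfrac12\av fb^2,\\
t&=\av{W\Theta}-1.
\end{aligned}
\end{equation}
The residual $t$ measures the error in the heat flux. The term containing $\av f$ is auxiliary and will turn out to be negligible.

\begin{proposition}[Elementary layer]\label{prop:layer}
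For every integer $m\geq1$ there are $W,Y\in h(1+B^1)$ such that $r\in S^m$ and $t,\av W,\av f\in B^m$. Near $s=1$, and for $j\geq1$ also near $s=0$, we have $W=Y=\Theta=\sqrt2\cos k\xi$.
\end{proposition}
\begin{proof}
\emph{Step 1: effect of a perturbation.} Suppose that $W,Y\in S^0$ are changed by $\dot W,\dot Y\in S^m$, where $m\geq0$. We have $\mathcal D\partial^{-2}\dot W\in B^{m-10}$, and by Lemma~\ref{lem:profile}(a) multiplication by $\eps^2\mu^2$ maps $B^{m'}$ into $S^{m'+12}$. Hence $\Theta$ changes by $\dot Y-\av{\dot Y}$ plus an element of $S^{m+2}$. In particular the changes of $\Theta$ and $\Theta_\xi$ lie in $B^m$ and $S^m$, respectively, and in the same way $\Theta\in B^0$ and $\Theta_\xi\in S^0$. The last three terms of $f$ therefore change by elements of $S^{m+6}$, $S^{m+12}$ and $S^{m+10}$. As $b^2\in S^0$, we conclude that
\begin{equation}\label{eq:variation}
r\text{ changes by }\dot Y_{\xi\xi}+G\dot W\text{ plus an element of }S^{m+2}.
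\end{equation}

\emph{Step 2: the first approximation.} For $W=Y=0$ we have $r=-c+\frac12cb^2$. By Step 1, the residual of $W=Y=h$ is thus $r=h_{\xi\xi}+Gh-c+\frac12cb^2$ modulo $S^2$. Lemma~\ref{lem:profile}(b),(c) gives $r\in S^1$ and $t\in B^1$.

We also need the pair $(W_*,Y_*)=(h,h)-\mathcal R(h_{\xi\xi}+Gh)$, which satisfies $\partial_\xi^2Y_*+GW_*=0$. Since $h_{\xi\xi}+Gh\in S^0\cap B^1$, both of its components lie in $hB^0$ and in $h+B^1$.

\emph{Step 3: iteration.} Let $W,Y\in h(1+B^1)$ have residuals $r\in S^m$ and $t\in B^m$, with $m\geq1$. First subtract $\mathcal Rr$ from $(W,Y)$. By \eqref{eq:variation} the new residuals satisfy $r\in S^{m+2}$ and $t\in B^m$. With this new $t$, subtract $\frac t2(W_*,Y_*)$. As $t$ depends on $s$ only, $r$ remains in $S^{m+2}$. The second residual becomes
\[
t-\tfrac t2\big\langle W_*\Theta+W(Y_*-\av{Y_*})\big\rangle\qquad\text{modulo }B^{m+1}.
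\]
All four factors inside the average lie in $h+B^1$. The average therefore lies in $2+B^1$, and the residual lies in $B^{m+1}$. Both corrections belong to $hB^m$, so $W$ and $Y$ remain in $h(1+B^1)$. By induction we can achieve $r\in S^m$ and $t\in B^m$ for any $m$.

Near the ends of the layer named in the statement, $A$ and $G=k^2$ are constant and $h=\sqrt2\cos k\xi$. The first approximation has $r=t=0$ there. All operations are local in $s$, so all corrections vanish there.

\emph{Step 4: the averages.} Averaging the definition of $r$ gives $G\av W=\av r\in B^m$. Using $\av\Theta=0$, an integration by parts in $\xi$, and $(A^2)'=-\mu^2G'$, we find
\[
\av f=c+\eps\big\langle W(A\Theta)_s+(AW)_s\Theta\big\rangle=c+\frac\eps A\big(A^2(1+t)\big)'=\eps(2A't+At')\in B^m.\qedhere
\]
\end{proof}

\subsection{Lower bound for the optimal heat transport}\label{sec:assembly}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
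Take $\beta=1.01\alpha$. The order $m$ will be fixed in Step 3, depending on $\beta$ only.

\emph{Step 1: the approximate state.} Let $z_j=(4^j-1)/(3\eps)$ and $\ell=2^{N+1}\pi\Lambda^2$. For $z_j\leq z\leq z_{j+1}$, $j<N$, insert $\xi=\mu x$ and $s=\eps\mu^2(z-z_j)$ into the functions of Proposition~\ref{prop:layer} and define
\[
T_0=\bar T(z)+A\Theta,\qquad\psi_0=\mu^{-1}A\partial^{-1}W,\qquad p_0=\bar p(z)+\eps(A\partial^{-2}W)_s,
\]
where $\bar T$ and $\bar p$ are continuous with $\bar T'=-\mu^2G$ and $\bar p'=\bar T-A\av Y$. For $\bu_0=\nabla^\perp\psi_0=(u_0,w_0)$, substitution of \eqref{eq:residuals} gives
\begin{gather*}
u_0=-\partial_xp_0,\qquad w_0=A(W-\av W),\qquad T_0-\partial_zp_0=AY,\\
\Delta T_0-\bu_0\cdot\nabla T_0=\mu^2A\Big(r-\tfrac12\av fb^2-\av W\big(G-\eps(A\Theta)_s\big)\Big).
\end{gather*}
Since $W,Y\in h(1+B^1)$, the estimates \eqref{eq:approx} hold for large $\Ra$ with $\eta=C\Lambda^{-1}$ and $\tau=C\Lambda^{-m}$, where $C=C(\beta,m)\geq1$. Furthermore $|\nabla T_0|\lesssim1$ and
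\begin{equation}\label{eq:wlower}
|w_0|\geq\tfrac12|Ah|-\tau.
\end{equation}
At $z=0$ we have $A=0$, so $w_0=0$ and $T_0$ is constant. On both sides of $z=z_j$, $0<j<N$, and just below $z_N$, the fields coincide with the columnar state \eqref{eq:column} of wavenumber $2^{-j}$ or $2^{-N}$. The layers thus fit together smoothly.

For a parameter $\omega\geq1$ put $H=2z_N+\omega4^N/\eps$ and continue the last columnar state up to $z=H/2$. Fix $\vartheta$ and the additive constant in $\bar T$ by $\bar T(0)=\vartheta=2\bar T(H/2)$. For $z>H/2$ let $(x',z')=(x+2^N\pi,H-z)$ and set
\[
T_0(x,z)=\vartheta-T_0(x',z'),\quad\psi_0(x,z)=-\psi_0(x',z'),\quad p_0(x,z)=p_0(x',z')+\vartheta(z-H/2).
\]
This reflection preserves the central columnar state and all the estimates above, and it provides the boundary conditions at $z=H$.

\emph{Step 2: the Rayleigh number.} Because $\frac14\leq G\leq1$, we have $\omega\leq\eps\vartheta\leq\omega+2N$. With \eqref{eq:parameters} this gives
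\[
\tfrac14\omega^2\Lambda^{-2}\Ra\leq\vartheta H\leq2\omega(\omega+2N)\Lambda^{-2}\Ra.
\]
As $N\lesssim\log\Ra$, for large $\Ra$ there is $\omega\in[1,2\Lambda]$ with $\vartheta H=(1-2\eta)\Ra$. Then $\vartheta\lesssim\Lambda^{15}$, and $1\leq\ell,H\leq Q$ and $|\nabla T_0|\leq Q$ hold with $Q=\Ra$.

\emph{Step 3: the set where $w_0$ is small.} Fix $s$. The first three $\xi$-derivatives of $h$ are bounded. By Lemma~\ref{lem:profile}(a),(d) the period can therefore be cut into intervals of length comparable to $\Lambda^{-M}$, on each of which one of $|h|$, $|h_\xi|$, $|h_{\xi\xi}|$ is $\gtrsim\Lambda^{-M}$ throughout. On such an interval the set $\{|h|\leq y\}$ has length $\lesssim(\Lambda^My)^{1/2}$. It thus fills a fraction $\lesssim\Lambda^{2M}y^{1/2}$ of the period. The same is true for the central columnar state.

Let $\delta=\Ra^{q+1}\Lambda^{-m}$. By \eqref{eq:wlower}, the inequality $\eta|w_0|\leq Q^q\tau$ implies $|Ah|\lesssim\delta$, hence $|h|\lesssim\delta^{1/2}$ or $|A|\lesssim\delta^{1/2}$. Since $A\gtrsim s$, we obtain
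\[
|\{\eta|w_0|\leq Q^q\tau\}|\lesssim\Ra^2\Lambda^{2M}\delta^{1/4}.
\]
We now fix $m=m(\beta)$ so large that \eqref{eq:small} and $Q^q\tau\leq1$ hold for large $\Ra$.

\emph{Step 4: conclusion.} Lemma~\ref{lem:exact} yields a steady state with $K=\diag(1,1/\sigma)$ and $\|\bu-\bu_0\|_{L^2}\leq1$. The central columnar state has $\av{w_0^2}\geq\frac34$ and occupies more than half of the height. Hence $\lay{w^2}\gtrsim H$, and \eqref{eq:balance} gives
\[
\Nus\geq\frac{\lay{\sigma w^2}}\vartheta\gtrsim\frac H\vartheta\gtrsim\frac{\Ra}{\vartheta^2}\gtrsim\Ra^{1-30\beta}.
\]
Finally we multiply $K$ by $1-2\eta$ and divide $T$ and $p$ by the same factor. This leaves $\bu$ and $\Nus$ unchanged, turns the Rayleigh number into $\Ra$, and gives $1-4\eta\leq K\leq1$. Since $\eta\lesssim\Ra^{-\beta}$, $\beta>\alpha$ and $30\beta<31\alpha$, the theorem follows.
\end{proof}

\section{Upper bounds by testing with the stream function}\label{sec:upper}
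Throughout this section $\vartheta=1$, $H=\Ra$ and $\kappa\leq K\leq1$. We abbreviate
\[
d(z)=\av{|\nabla T|^2}^{1/2},\qquad g(r)=\min\{1,(2-2|r|)_+\},
\]
so that $\int_0^Hd^2\,\de z=F$ by \eqref{eq:balance}.

\subsection{Heat flux through a stream layer}
Heat enters the fluid on the streamline $\psi=0$. To leave the region $\{|\psi|<\lambda,\ z<R\}$ it must either diffuse across streamlines or cross the height $R$ on streamlines with $|\psi|<\lambda$. The next lemma estimates both possibilities. The first depends on the kinetic energy in that region, which Darcy's law controls.

\begin{lemma}[Flux and energy of a stream layer]\label{lem:test}
For $\lambda>0$ and $0<R\leq H/2$ set
\begin{gather*}
e=\lay{|\bu|^2\ind{|\psi|<\lambda,\,z<R}},\qquad V=\operatorname*{ess\,sup}_z\av{|w|\ind{|\psi|<\lambda}},\\
D_1=\lay{|\nabla T|^2\ind{\lambda/2<|\psi|<\lambda}},\qquad D_2=\int_{R/2}^Rd^2\,\de z,\qquad D_3=\frac1R\Big(\int_0^{2R}d\,\de z\Big)^2.
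\end{gather*}
Then
\begin{align}
F&\lesssim\lambda^{-1}(eD_1)^{1/2}+(D_2/R)^{1/2}+\min\big\{\lambda(D_2/R)^{1/2},V\big\},\label{eq:testF}\\
e&\lesssim\min\big\{\lambda(RD_3)^{1/2},RV\big\}+\lambda R^{-1/2}\lay{|K^{-1}\bu|^2\ind{z<2R}}^{1/2}.\label{eq:teste}
\end{align}
\end{lemma}
\begin{proof}
Use $\zeta=g(\psi/\lambda)g(z/R)$ in \eqref{eq:flux}. The term $\lay{\nabla T\cdot\nabla\zeta}$ is bounded by the first two terms of \eqref{eq:testF}. Because $\bu\cdot\nabla\psi=0$, the other term is
\[
-R^{-1}\lay{Tw\,g(\psi/\lambda)g'(z/R)},
\]
which is at most $V$. We can also write $w\,g(\psi/\lambda)=\partial_x\int_0^\psi g(r/\lambda)\,\de r$, where the integral has modulus at most $\lambda$. An integration by parts in $x$ then gives the bound $2\lambda(D_2/R)^{1/2}$. This proves \eqref{eq:testF}.

Let $\psi_\lambda$ be the truncation of $\psi$ at $\pm\lambda$, and let $\chi=g(z/(2R))$. Then $\chi\psi_\lambda\in H^1_0(\Omega)$, so the field
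\[
\nabla^\perp(\chi\psi_\lambda)=\chi\ind{|\psi|<\lambda}\bu-\chi'\psi_\lambda e_x
\]
is orthogonal to $\nabla p$. Multiplying $K^{-1}\bu=Te_z-\nabla p$ by this field and using $K\leq1$, we find
\[
e\leq\lay{\chi T\partial_x\psi_\lambda}+\frac\lambda R\lay{|K^{-1}\bu|\ind{R<z<2R}}.
\]
The first term is at most $2RV$. It also equals $-\lay{\chi\psi_\lambda T_x}\leq\lambda(RD_3)^{1/2}$. The Cauchy--Schwarz inequality for the second term completes \eqref{eq:teste}.
\end{proof}

\subsection{Upper bound for all steady states}\label{sec:log}
We apply Lemma~\ref{lem:test} on a scale that receives only a small share of the dissipation.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $N=\lfloor\log_{32}(\kappa H)\rfloor\geq1$ and $D=10F/N$. For $j=1,\dots,N$ consider
\[
R_j=4^{-j}H,\qquad\lambda_j=D^{1/6}R_j^{1/2}.
\]
From $\kappa H\geq32^N$ we get $R_j\geq N$ and $R_j^2\geq NH/\kappa$. Denote by $D_i(j)$ the quantities of Lemma~\ref{lem:test} for $(\lambda_j,R_j)$. The sets $\{\lambda_j/2<|\psi|<\lambda_j\}$ are pairwise disjoint, and so are the intervals $(R_j/2,R_j)$. Hence $\sum_jD_1(j)\leq F$ and $\sum_jD_2(j)\leq F$. The Cauchy--Schwarz inequality with weight $z^{1/2}$ gives
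\[
\sum_jD_3(j)\leq4\int_0^Hd(z)^2\sum_{j:\,2R_j\geq z}\Big(\frac z{2R_j}\Big)^{1/2}\de z\leq8F.
\]
There is therefore an index $j$ for which $D_1(j),D_2(j),D_3(j)\leq D$. Fix it and drop it from the notation.

By \eqref{eq:balance} we have $\lay{|K^{-1}\bu|^2}\leq FH/\kappa\leq DR^2$. So \eqref{eq:teste} gives $e\lesssim\lambda(RD)^{1/2}=\lambda^2D^{1/3}$, and \eqref{eq:testF} becomes
\[
F\lesssim D^{2/3}+(D/R)^{1/2}\lesssim(F/N)^{2/3}+F^{1/2}/N.
\]
Whichever term dominates, $F\lesssim N^{-2}$. Since $\Nus=F\Ra$, this is the claim.
\end{proof}

\subsection{Upper bounds for cells}\label{sec:cells}
From now on $K=\Id$. Then
\begin{equation}\label{eq:vorticity}
\Delta\psi=T_x,
\end{equation}
and $\psi$ vanishes on both walls because $\av u=-\av{p_x}=0$. By elliptic regularity $T$ and $\psi$ are smooth up to the walls.

\subsubsection{Kinetic energy near the wall}
By \eqref{eq:balance}, the mean of $|\bu|^2$ over $\Omega$ is at most $F$. We show that this persists, up to a constant, down to the boundary layer thickness $1/F$. No assumption on the flow pattern is needed.

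\begin{lemma}[No concentration of energy]\label{lem:energy}
For $1/F\leq r\leq H$ we have $E(r):=\lay{|\bu|^2\ind{z<r}}\lesssim Fr$.
\end{lemma}
\begin{proof}
Let $y(z)=\av{|\psi|^3}^{1/3}$, and let $U$ be the maximum of $y(z)/z$ over $[1/F,H]$, attained at $z_0$. For $1/F\leq r\leq H/2$ test \eqref{eq:vorticity} with $\chi^2\psi$, where $\chi=g(z/(2r))$. This gives
\[
\lay{\chi^2|\bu|^2}\leq2\lay{\chi^2wT}+4\lay{(\chi')^2\psi^2}\leq4Fr+16U^2r.
\]
Here we used $\av{wT}=F+\av T'$ and $\int\chi^2\av T'\,\de z\leq0$, which holds because $T\leq1$. For $r\geq H/2$ we have $E(r)\leq FH\leq2Fr$. Thus $E(r)\lesssim(F+U^2)r$ for $1/F\leq r\leq H$, and it remains to prove $U^2\lesssim F$. We may assume $U^2\geq F$, and then $E(z)\lesssim U^2(z+z_0)$ for all $z$.

By \eqref{eq:vorticity} and integration by parts in $x$,
\[
(y^3)''=6\av{|\psi||\nabla\psi|^2}-6\av{|\psi|wT}.
\]
Where $y>0$ we have $(y^3)''=3y^2y''+6y(y')^2$, and $y(y')^2\leq\av{|\psi|\psi_z^2}$ by the Cauchy--Schwarz inequality. Hence $-y^2y''\leq2\av{|\psi|wT}$. Multiplying the heat equation by $|\psi|$ and integrating up to height $z$ gives
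\[
\av{|\psi|wT}=\av{|\psi|T_z}-\int_0^z\av{\nabla|\psi|\cdot\nabla T}\,\de z'\leq y\,d+(FE(z))^{1/2}.
\]
Let $I$ be the component of $\{y>U(z+z_0)/4\}$ that contains $z_0$. Its endpoints lie in $(0,H)$ because $y(0)=y(H)=0$. On $I$,
\[
-y''\lesssim\frac1U\Big(\frac d{z+z_0}+\frac{F^{1/2}}{(z+z_0)^{3/2}}\Big),
\qquad\text{so that}\qquad
\int_I(-y'')_+\,\de z\lesssim\frac1U\Big(\frac F{z_0}\Big)^{1/2}\leq\frac FU.
\]
The function $y-U(z+z_0)/4$ vanishes on $\partial I$ and equals $Uz_0/2$ at $z_0$. The Dirichlet Green's function of $I$ with pole $z_0$ is at most $z_0$. Therefore $Uz_0\lesssim z_0F/U$, as required.
\end{proof}

\subsubsection{A bounded number of plumes}
\begin{proof}[Proof of Theorem~\ref{thm:cells}(a)]
Let $\nu=n/\ell$. At each height $\psi$ is monotone on each of at most $n$ arcs, so $V\leq2\lambda\nu$. For a large universal constant $C_0$ choose $R=C_0/F$ and $\lambda=F/(C_0\nu)$. If $R>H/2$, then $\Nus\leq2C_0$. Otherwise \eqref{eq:teste} and Lemma~\ref{lem:energy} give $e\lesssim\lambda(\nu R+F^{1/2})$, and \eqref{eq:testF} with $D_1,D_2\leq F$ gives
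\[
F\lesssim\Big(\frac{F(\nu R+F^{1/2})}\lambda\Big)^{1/2}+\frac F{\sqrt{C_0}}+\frac F{C_0}.
\]
Fix $C_0$ so that the last two terms can be absorbed. What remains is $F^3\lesssim\nu^2+\nu F^{3/2}$, that is, $F\lesssim\nu^{2/3}$. Since $\nu=n/(\Gamma\Ra)$, this is the first bound. The second follows because $\Nus\geq2$ implies $\Gamma\geq\Ra^{-1/2}$, by Lemma~\ref{lem:basic}.
\end{proof}

\subsubsection{A bounded number of rolls}
Here $V$ is not controlled. We use instead a test function that is affine in $|\psi|$. By \eqref{eq:vorticity}, the main part of the diffusive term then becomes a horizontal derivative on each roll.

\begin{proof}[Proof of Theorem~\ref{thm:cells}(b)]
Again let $\nu=n/\ell$. Lemma~\ref{lem:basic} and $\Ra\geq2$ give $F\leq1$. For $\lambda\geq1$ and $1/F\leq\delta\leq H$ set
\[
\varphi(z)=\frac\delta{(\delta+z)^2},\qquad\Phi(z)=\int_z^H\varphi,\qquad\zeta=(\lambda-|\psi|)\Phi,\qquad v=(|\psi|-\lambda)_+.
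\]
Since $\Phi(0)\geq\frac12$, identity \eqref{eq:flux} yields
\begin{equation}\label{eq:rolls}
\tfrac12\lambda F\leq\lay{\varphi(\lambda-|\psi|)_+wT}-\lay{\varphi vwT}+\lay{\nabla\zeta\cdot\nabla T}.
\end{equation}
We estimate the three terms in turn.

The function $(\lambda-|\psi|)_+w$ is the $x$-derivative of a function bounded by $\lambda^2$. As $\int\varphi^2\leq1/\delta$, the first term is at most $\lambda^2(F/\delta)^{1/2}$.

By \eqref{eq:vorticity} we have $\av{vwT}=\av{v|\nabla\psi|^2}-\frac16\av{v^3}''$, and $v$ vanishes near the walls. Hence
\[
\lay{\varphi vwT}\geq\delta\,\lay{(\delta+z)^{-2}vv_z^2-(\delta+z)^{-4}v^3}\geq0,
\]
by Hardy's inequality $\int(\delta+z)^{-4}f^2\leq\frac49\int(\delta+z)^{-2}(f')^2$ applied to $f=v^{3/2}$. The second term of \eqref{eq:rolls} can thus be dropped.

For the third term let $\theta=T-1\in[-1,0]$. Then
\[
\lay{\nabla\zeta\cdot\nabla T}=-\lambda\lay{\varphi\theta_z}+\lay{\varphi|\psi|\theta_z}-\lay{\Phi\nabla|\psi|\cdot\nabla\theta}.
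\]
The first summand is at most $\lambda(F/\delta)^{1/2}$. The second is at most $\lay{\varphi|\bu|}$, by an integration by parts and $\varphi'\theta\geq0$. For the last one we test Kato's inequality $\Delta|\psi|\geq\sgn(\psi)\Delta\psi=\sgn(\psi)\theta_x$ with $-\theta\Phi$, which is nonnegative and vanishes on both walls. This gives
\[
-\lay{\Phi\nabla|\psi|\cdot\nabla\theta}\leq\lay{\varphi|\bu|}+\lay{\Phi\sgn(\psi)\theta\theta_x}.
\]
Almost everywhere on $\{\psi=0\}$ we have $\theta_x=\Delta\psi=0$. So at almost every height $\sgn\psi$ may be replaced by a constant $\pm1$ on each of at most $n$ arcs, and $\av{\sgn(\psi)\theta\theta_x}\leq\nu/2$. Moreover $\int_0^H\Phi\leq\delta\log(1+H)$. Lemma~\ref{lem:energy} gives $E(z)\lesssim F(\delta+z)$, whence
\[
\lay{\varphi|\bu|}^2\leq\int_0^H\varphi E'\,\de z=\varphi(H)E(H)-\int_0^H\varphi'E\,\de z\lesssim F.
\]

Altogether \eqref{eq:rolls} becomes
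\[
\lambda F\lesssim\lambda^2(F/\delta)^{1/2}+F^{1/2}+\nu\delta\log H.
\]
Choose $\lambda=C_0F^{-1/2}$ and $\delta=C_0^4F^{-2}$ with a large universal $C_0$. If $\delta>H$, then $\Nus\lesssim\Ra^{1/2}$ and we are done. Otherwise the first two terms on the right can be absorbed, and $F^{5/2}\lesssim\nu\log H$. We may assume $\Nus\geq2$, so that $\nu\leq n\Ra^{-1/2}$ by Lemma~\ref{lem:basic}. The claim follows.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Other geometries}
A steady state in a rectangle with impermeable, insulating side walls extends by reflection to a periodic one. All upper bounds therefore apply to such containers.

The states of Theorem~\ref{thm:lower} are also steady states of a three-dimensional layer, independent of the third coordinate. The proof of $\Nus\leq1+\Ra/4$ in Lemma~\ref{lem:basic} does not use the dimension. Thus the optimal steady exponent equals $1$ for every $\kappa<1$ in three dimensions as well. Theorem~\ref{thm:upper}, by contrast, rests on the stream function, and we do not know whether three-dimensional steady states can follow the linear law.

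\subsection{The role of homogeneity}
For the exactly homogeneous medium we have excluded the linear law, but we have not determined the optimal exponent. The permeability in Theorem~\ref{thm:lower} depends on $\Ra$, is adapted to the solution, and is only shown to be measurable. Likewise, Theorem~\ref{thm:cells} gives upper bounds and does not assert that cells with $\Nus\sim\Ra^{2/3}$ exist.

The results nevertheless restrict both possible answers. If the steady exponent of the homogeneous medium exceeds $\frac23$, then by Theorem~\ref{thm:cells}(a) it is reached only by states whose number of plumes per period grows like a power of $\Ra$. If it is less than $1$, then by Theorem~\ref{thm:lower} this is destroyed by a perturbation of the permeability that is uniformly and algebraically small. In particular, no estimate that is stable under such perturbations can establish the exponents $\frac23$ or $0.6$ for all steady states. Whether the power $2$ of the logarithm in Theorem~\ref{thm:upper} is optimal remains open for every $\kappa$.

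\end{document}
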